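\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{Bondy's pancyclicity theorem in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bi}{Bi}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem*{REM}{Remark}

\theoremstyle{definition}
\newtheorem{DFN}[THM]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Lee and Samotij showed that for $p \gg n^{-1/2}$, a.a.s.\ all Hamiltonian subgraphs of $G(n,p)$ that keep more than a $\frac12+o(1)$ fraction of the edges are pancyclic. We extend their theorem to all $p \gg 1/n$ and remove the assumption of Hamiltonicity. Let $k=k(n)\ge3$ and $p\ge Cn^{-1+1/(k-1)}$, where $C$ depends only on $\eps$. We prove that a.a.s.\ every subgraph of $G(n,p)$ with more than $(\frac12+\eps)\frac{n^2p}{2}$ edges has cycles of all lengths from $k$ to its circumference, and that each of these lengths is obtained from any longest cycle by using at most $k$ chords. The bound on $p$ is optimal up to the constant, both for the lengths and for the number of chords. The case $k=3$ confirms a conjecture of Lee and Samotij.
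\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph on $n$ vertices is \emph{pancyclic} if every integer between $3$ and $n$ is the length of one of its cycles. The basic result on this property is due to Bondy~\cite{Bondy1}: a Hamiltonian graph with more than $n^2/4$ edges is pancyclic. Bondy~\cite{Bondy2} also bounded the number of edges outside a longest cycle, and the two results together give a statement in which Hamiltonicity plays no role (see also \cite[Chapter III]{Bollobas}). Recall that the \emph{circumference} of a graph is the length of its longest cycle.

\begin{THM}
\label{thm:Bondy}
A graph with $n$ vertices and more than $n^2/4$ edges has cycles of all lengths from $3$ to its circumference.
\end{THM}

The study of resilience, begun systematically by Sudakov and Vu~\cite{SuVu}, asks which theorems of this kind survive when the complete graph is replaced by the binomial random graph $G(n,p)$. As usual, a property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Haxell, Kohayakawa, and {\L}uczak~\cite{HaKoLu} proved that for fixed odd $k$ and $p\gg n^{-1+1/(k-1)}$, a.a.s.\ every subgraph with a $\frac12+\eps$ fraction of the edges has a cycle of length $k$. For any fixed $k\ge 3$ and $p$ in the same range, Krivelevich, Lee, and Sudakov~\cite{KrLeSu} found all lengths from $k$ to $n$ under the stronger assumption that the \emph{minimum degree} is at least $(\frac12+\eps)np$. For $p\gg1/n$, Dellamonica, Kohayakawa, Marciniszyn, and Steger~\cite{DeKoMaSt} determined the fraction of edges that forces a cycle of length at least $(1-\alpha)n$. Krivelevich, Kronenberg, and Mond~\cite{KrKrMo} did the same for each prescribed length between $A\log n$ and $(1-\alpha)n$, where $A$ is a constant. At density $\frac12+\eps$, their result gives the lengths from $A\log n$ to slightly more than $n/2$. No bound on the density alone can give much longer cycles, so a longest cycle has to be used to reach them. This was done by Lee and Samotij~\cite{LeSa}, whose theorem is the closest to ours.

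\begin{THM}[Lee and Samotij]
\label{thm:LS}
For every $\eps>0$ there is a $C$ such that for $p\ge Cn^{-1/2}$, a.a.s.\ all Hamiltonian subgraphs of $G(n,p)$ with more than $(\frac12+\eps)\frac{n^2p}{2}$ edges are pancyclic.
\end{THM}

Their proof builds cycles from a Hamilton cycle and at most four chords, and relies on the transference theorem of Schacht~\cite{Schacht} and of Conlon and Gowers~\cite{CoGo}. They conjectured that three chords suffice, that is, that these subgraphs are \emph{$3$-pancyclic} in the terminology of Cooper~\cite{Cooper}.

Below $p=n^{-1/2}$ the triangles can be destroyed cheaply, but this says nothing about longer cycles. We show that short cycles are the only obstruction, at every density. Our main result is the following random version of Theorem~\ref{thm:Bondy}.

\begin{THM}
\label{thm:main}
For every $\eps>0$ there is a $C>1$ such that, for every integer $k=k(n)\ge3$ and every $p\ge Cn^{-1+1/(k-1)}$, the graph $G(n,p)$ a.a.s.\ has the following property. Let $G'$ be a subgraph with more than $(\frac12+\eps)\frac{n^2p}{2}$ edges and let $Z$ be any longest cycle of $G'$. Then for every $t$ with $k\le t\le|Z|$, there is a cycle of length $t$ in $G'$ that consists of edges of $Z$ and at most $k$ chords of $Z$.
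\end{THM}

For $k=3$ and Hamiltonian $G'$, this is Theorem~\ref{thm:LS} together with the conjecture of Lee and Samotij. Since $C$ does not depend on $k$, we may also choose $k$ as a function of $p$.

\begin{COR}
\label{cor:main}
Let $C=C(\eps)$ be as above. If $p\ge 2C/n$, then a.a.s.\ every subgraph of $G(n,p)$ with more than $(\frac12+\eps)\frac{n^2p}{2}$ edges has cycles of all lengths from
$1+\big\lceil \frac{\log n}{\log(np/C)}\big\rceil$
to its circumference.
\end{COR}

\begin{REM}
Lee and Sudakov~\cite{LeSu} proved that for $p\gg\log n/n$, a.a.s.\ every spanning subgraph of $G(n,p)$ with minimum degree at least $(\frac12+\eps)np$ is Hamiltonian. Hence Corollary~\ref{cor:main} also extends the theorem of Krivelevich, Lee, and Sudakov to all $p\gg\log n/n$.
\end{REM}

The constant $\frac12$, the shortest length $k$, and the number of chords in Theorem~\ref{thm:main} are all optimal. The first is clear, since every graph has a bipartite subgraph with half of its edges; Hamiltonian examples are given in~\cite{LeSa}. For the other two, suppose that $1\ll np\ll n^{1/(k-1)}$. Write $G(n,p)$ as the union of independent graphs $G(n,p_1)$ and $G(n,p_2)$, where $np_1=\sqrt{np}$ and $p_2=(1-o(1))p$. The first graph a.a.s.\ has a cycle $Z$ of length $m=(1-o(1))n$, see~\cite{Frieze}. Add to $Z$ all its chords that lie in the second graph.

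In the resulting graph, the expected number of cycles of length $j\le k$ is at most $n(np+2)^{j-1}p\le(2np)^j$, as each of them can be traversed so that its last edge is a chord. A cycle of length $m-1$ with exactly $j$ chords arises by deleting a vertex and $j-1$ further edges from $Z$ and joining up the remaining $j$ paths. The expected number of these is at most $n\binom{n}{j-1}2^j(j-1)!\,p^j\le(2np)^j$. Summing over $j\le k$ gives at most $4(2np)^k=o(n^2p)$ cycles of the two kinds in expectation. Delete a chord from each. What remains a.a.s.\ has $(1-o(1))\frac{n^2p}{2}$ edges and has $Z$ as a longest cycle. It has no cycle of length at most $k$, and each of its cycles of length $|Z|-1$ uses more than $k$ chords. \\

\noindent\textbf{Notation.} Throughout, $V=\{1,\dots,n\}$, the integer $n$ is sufficiently large, and $G=G(n,p)$. For a graph $H$ on $V$ and a set $F\subset V\times V$, let $e_H(F)$ be the number of ordered pairs $(x,y)\in F$ with $xy\in E(H)$. We write $e_H(X,Y)=e_H(X\times Y)$, we let $e_H(X)$ be the number of edges inside $X$, and we let $\deg_H(v,X)$ be the number of neighbors of $v$ in $X$. An omitted subscript always refers to the subgraph $G'$. We use the same letter for a cycle and its vertex set. For every cycle $Z$ of the complete graph on $V$, we fix once and for all a labeling of its vertices by $\mathbb Z_m$ in cyclic order, where $m=|Z|$. Sums such as $z+1$ refer to this labeling.

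\section{Preliminaries}
\label{sec:prelim}

The only outside result needed for the proof of Theorem~\ref{thm:main} is Chernoff's inequality, see \cite[Theorem 2.1]{JaLuRu}.

\begin{THM}
\label{thm:Chernoff}
If $X$ is a binomial random variable with mean $\mu$ and $u>0$, then
\[
P(X\ge\mu+u)\le\exp\Big(-\frac{u^2}{2\mu+2u/3}\Big)
\quad\text{and}\quad
P(X\le\mu/2)\le e^{-\mu/8}.
\]
\end{THM}

The next lemma says that $G$ is not too dense on any set of pairs that is described by a sparse subgraph of $G$. It is the union bound over fingerprints that accompanies the container method of Balogh, Morris, and Samotij~\cite{BaMoSa} and of Saxton and Thomason~\cite{SaTh}.

\begin{LEMMA}
\label{lem:fingerprint}
For every $\gamma\in(0,1)$ there is an $\eta\in(0,1)$ such that the following holds if $n^2p\to\infty$. Let every graph $H$ on $V$ be assigned a family $\mathcal F(H)$ of at most $2^{\eta n^2p}$ subsets of $V\times V$. Then a.a.s.
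\begin{equation}
\label{eq:fingerprint}
e_G(F)\le p|F|+\gamma n^2p
\end{equation}
for all $H\subset G$ with at most $\eta n^2p$ edges and all $F\in\mathcal F(H)$.
\end{LEMMA}
\begin{proof}
Put $M=n^2p$ and let $\eta\le\gamma/4$. Fix $H$ and $F$, and condition on $H\subset G$. The edges of $H$ contribute at most $\gamma M/2$ to $e_G(F)$. The remaining contribution is the sum of two binomial variables, one for the pairs with $x<y$ and one for those with $x>y$. Each has mean at most $M/2$, and the two means add up to at most $p|F|$. If \eqref{eq:fingerprint} fails, then one of them exceeds its mean by $\gamma M/4$, which has probability at most $2e^{-\gamma^2M/20}$. Moreover,
\[
\sum_{H\colon |E(H)|\le\eta M}P(H\subset G)\le\sum_{j\le\eta M}\frac{M^j}{j!}\le\Big(\frac e\eta\Big)^{\eta M}.
\]
So the probability of failure is at most $2(2e/\eta)^{\eta M}e^{-\gamma^2M/20}$, which is $o(1)$ if $\eta$ is small enough.
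\end{proof}

We apply the lemma to a bounded number of assignments, each fixed before $G$ is drawn. We describe an assignment by explaining how to reconstruct $F$ from $H$ and at most $\eta n^2p$ further bits. In particular, for any constants $\gamma$ and $K$, if $np$ is at least a large enough constant, then \eqref{eq:fingerprint} applies to sets that are reconstructed from a subgraph with at most $n$ edges and $Kn$ bits. The simplest case is that a.a.s.
\begin{equation}
\label{eq:upper}
e_G(X,Y)\le(|X||Y|+\gamma n^2)p\qquad\text{for all }X,Y\subset V.
\end{equation}

We also need the standard fact that small subgraphs of $G$ are sparse.

\begin{LEMMA}
\label{lem:small}
For every $\beta\in(0,1)$ there is a $C$ such that if $np\ge C$, then a.a.s.\ every nonempty subgraph of $G$ with minimum degree at least $\beta np$ has more than $\beta n/10$ vertices.
\end{LEMMA}
\begin{proof}
Let $1\le x\le\beta n/10$ and $y=ex/(\beta n)<1/3$. The probability that some $x$ vertices span at least $\beta npx/2$ edges is at most
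\[
\Big(\frac{en}{x}\Big)^xy^{\beta npx/2}=\Big(\frac{e^2}{\beta}\,y^{\beta np/2-1}\Big)^x\le y^x
\]
if $C$ is large. The sum of these bounds over $x$ is $o(1)$.
\end{proof}

\section{Main Theorem}
\label{sec:main}

Call a cycle $Z\subset G'$ of length $m$ \emph{$\eps$-heavy} in $G'$ if
\[
e(Z,Z)\ge\Big(\frac{m^2}{2}+\eps n^2\Big)p.
\]
We will show that a heavy cycle can be shortened to any length, and that a longest cycle is heavy. It is convenient to work under the assumption
\begin{equation}
\label{eq:range}
k\ge3\quad\text{and}\quad C\le n^{1/(k-1)}\le np/C.
\end{equation}
For $C\ge 2$ it implies that $np\ge C^2$ and $k=O(\log n)$.

\begin{THM}
\label{thm:heavy}
For every $\eps\in(0,1)$ there is a $C$ such that if \eqref{eq:range} holds, then a.a.s.\ the following is true. If $G'\subset G$, the cycle $Z$ is $\eps$-heavy in $G'$, and $k\le t\le|Z|$, then $G'$ has a cycle of length $t$ made of edges of $Z$ and at most $k$ chords of $Z$.
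\end{THM}

\begin{THM}
\label{thm:longest}
For every $\eps\in(0,1)$ there is a $C$ such that if $np\ge C$, then a.a.s.\ the following is true. If $G'\subset G$ has more than $(\frac12+\eps)\frac{n^2p}{2}$ edges, then every longest cycle of $G'$ is $\frac\eps2$-heavy in $G'$.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Let $C_0\ge4$ be at least as large as the constants of Theorem~\ref{thm:heavy} for $\eps/2$ and of Theorem~\ref{thm:longest} for $\eps$, and let $C=C_0^3$. Let $k'$ be the largest integer with $3\le k'\le k$ and $n^{1/(k'-1)}\ge C_0$. If $k'<k$, then $n^{1/k'}<C_0$ and so $n^{1/(k'-1)}\le C_0^2\le np/C_0$. If $k'=k$, then $n^{1/(k'-1)}\le np/C_0$ by assumption. Thus \eqref{eq:range} holds for $k'$ and $C_0$. The two theorems give the conclusion for $k'$, which implies the conclusion for $k$.
\end{proof}

Section~\ref{sec:closing} contains the main tool, which is used for both theorems. Theorem~\ref{thm:heavy} is proved in Sections~\ref{sec:shortlong} and~\ref{sec:medium}, with the lengths divided as in~\cite{LeSa}. Theorem~\ref{thm:longest} is proved in Section~\ref{sec:longest}.

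\subsection{Closing a Path}
\label{sec:closing}

Most of our cycles arise as follows. We keep one end of a path fixed, move the other end $k-1$ times, using one new edge each time, and then join the two ends. The effect of a move may depend on all earlier moves. The following definition records only what the proof needs to know about such a process.

\begin{DFN}
A \emph{$k$-scheme} consists of sets $R,S_0,\dots,S_{k-2}\subset V$ and, for each $r\in R$, a rooted tree with nodes on levels $0,\dots,k-1$. The nodes are called \emph{positions}, and $r$ is their \emph{anchor}. Every position $\sigma$ has a \emph{tip} $x(\sigma)\in V$. The children $\sigma^y$ of a position $\sigma$ on level $j\le k-2$ are indexed by a set $Y(\sigma)\subset S_j$ of \emph{moves}, and we put $b(\sigma)=|S_j\setminus Y(\sigma)|$. We require that
\begin{itemize}
\setlength{\itemsep}{1pt}
\item the positions on level $0$ have distinct tips,
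\item the children of any one position have distinct tips, and
\item the tips on level $k-1$ lie in $S_{k-2}$.
\end{itemize}
\end{DFN}

For $T\subset V\times V$, a position is \emph{$T$-reachable} if $(x(\sigma),y)\in T$ for each step $\sigma\to\sigma^y$ on the way to it from level $0$. Here a graph is regarded as a symmetric set of pairs. We say that $G'$ \emph{completes} the scheme if some $G'$-reachable position on level $k-1$ has its tip adjacent in $G'$ to its anchor. We say that $G'$ \emph{$\alpha$-supports} the scheme if the following hold.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(S1)] $|R|\ge\alpha n$.
\item[(S2)] For every position $\sigma$ on a level $j\le k-3$,
\[ \deg(x(\sigma),S_j)\ge(b(\sigma)+\alpha n)p. \]
\item[(S3)] For every position $\sigma$ on level $k-2$, with anchor $r$,
\[ \deg(x(\sigma),S_{k-2})+\deg(r,S_{k-2})\ge(|S_{k-2}|+b(\sigma)+\alpha n)p. \]
\end{itemize}
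For $p=1$, condition (S2) ensures that a move is always available, and (S3) allows one to finish by the pigeonhole argument of Ore~\cite{Ore}. For small $p$, a given tip may have no neighbor among its moves. We show that this cannot happen too often.

\begin{LEMMA}
\label{lem:scheme}
For every $\alpha\in(0,1)$ there is a $C$ such that the following holds under \eqref{eq:range}. Let every cycle $Z$ of the complete graph on $V$ be assigned a list of at most $8^n$ $k$-schemes. Then a.a.s., for every cycle $Z\subset G$ and every scheme on its list, each $G'\subset G$ that $\alpha$-supports the scheme also completes it.
\end{LEMMA}

The proof takes a random sample of $G'$ as a fingerprint, an idea used by Nenadov~\cite{Nenadov} in a proof of a container theorem. The search in Step~1 is what makes the constant independent of $k$.

\begin{proof}
Let $\theta=\alpha/5$ and $\gamma=\theta^2/10$, let $\eta$ be given by Lemma~\ref{lem:fingerprint}, and let $q=\eta/20$. Let $C$ be large in terms of these constants. Put
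\[
\rho=n^{1/(k-1)},\qquad D=2\lceil\rho\rceil,\qquad n_j=\lceil\rho^j\rceil,\qquad S=S_{k-2}.
\]

\smallskip\noindent\emph{Step 1: a search.}
We describe a deterministic procedure, in which all ties are broken by fixed orders. Its input is a scheme, a set $T\subset V\times V$, and a set $Q\subset R$ with $|Q|\ge\theta n$. It \emph{selects} positions with distinct tips, and $U$ denotes the set of tips selected so far.

While $|U|<\theta n$, there is an anchor in $Q$ whose position on level $0$ has its tip outside $U$. Select such a position, let $L_0$ consist of it, and carry out the following \emph{round}.

Suppose that a set $L_j$ of $n_j$ positions on level $j\le k-2$ has just been selected. Set $N=\emptyset$ and \emph{process} the positions $\sigma\in L_j$ one at a time. To process $\sigma$, let
\[
Y'(\sigma)=\{y\in Y(\sigma)\colon x(\sigma^y)\notin U\cup N\}.
\]
If $(x(\sigma),y)\in T$ for at least $D$ vertices $y\in Y'(\sigma)$, record $D$ of the corresponding children and add their tips to $N$. Otherwise call $\sigma$ \emph{stuck}. Once all of $L_j$ is processed, the round ends if at least half of $L_j$ is stuck. If not, more than $Dn_j/2\ge\rho^{j+1}$ children with distinct tips have been recorded. This is impossible for $j=k-2$, because $\rho^{k-1}=n$. Hence $j\le k-3$, and we select $n_{j+1}$ of the recorded children to form $L_{j+1}$.

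Since $\rho\ge4$, we have $n_{j+1}\ge2n_j$. So a round that ends on level $j$ selects at most $2n_j\le4n/\rho$ positions, of which at least $n_j/2$ are stuck. The search stops after the first round that leaves $|U|\ge\theta n$. Therefore
\begin{equation}
\label{eq:stuck}
\text{at least $\theta n/4$ positions are stuck.}
\end{equation}
At all times $|U|\le\theta n+4n/\rho$, and on levels $j\le k-3$ we have $|N|\le Dn_j\le8n/\rho$. As $\rho\ge12/\theta$, it follows that
\begin{equation}
\label{eq:UN}
|U|\le2\theta n\ \text{ always},\qquad |U|+|N|\le2\theta n\ \text{ on levels }j\le k-3.
\end{equation}

\smallskip\noindent\emph{Step 2: the sample.}
Fix an outcome $G$ that satisfies \eqref{eq:upper} and the conclusion of Lemma~\ref{lem:fingerprint} for the sets described in Step~3. Suppose that $G'\subset G$ $\alpha$-supports, but does not complete, a scheme on the list of a cycle $Z\subset G$. Form $T$ by including each ordered pair $(x,y)$ with $xy\in E(G')$ independently with probability $q$. Call a processed position $\sigma$ \emph{unlucky} if it is stuck although $\deg(x(\sigma),Y'(\sigma))\ge\theta np$.

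Fix $Q$. Processed positions have distinct tips, so no pair with first coordinate $x(\sigma)$ is examined before $\sigma$ is processed. Also $D\le4np/C\le q\theta np/2$. Hence, conditionally on the history of the search, $\sigma$ is unlucky with probability at most
\[
P\big(\Bi(\lceil\theta np\rceil,q)<D\big)\le e^{-q\theta np/8}.
\]
At most $n$ positions are processed. So the probability that at least $\theta n/8$ of them are unlucky is at most $2^ne^{-q\theta^2n^2p/64}\le4^{-n}$. There are at most $2^n$ sets $Q$. Moreover, the expectation of $|T|$ is at most $2qn^2p$ by \eqref{eq:upper}. We can therefore fix $T$ so that $|T|\le4qn^2p$ and, \emph{for every} $Q$, the search has fewer than $\theta n/8$ unlucky positions.

\smallskip\noindent\emph{Step 3: the fingerprint.}
Let $H\subset G$ consist of $Z$ and the edges underlying $T$. It has at most $n+4qn^2p\le\eta n^2p/4$ edges. Three bits per edge of $H$ determine $Z$ and $T$, and $3n$ more bits determine the scheme. With $2n$ further bits we can name two subsets of $V$. This is at most $\eta n^2p$ bits in total. The sets $F_1$ and $F_2$ defined below are reconstructed from these data by fixed rules, so both satisfy \eqref{eq:fingerprint}.

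\smallskip\noindent\emph{Step 4: many anchors reach few tips.}
For $r\in R$, let $\Gamma(r)\subset S$ be the set of tips of the $T$-reachable positions on level $k-1$ with anchor $r$. Since $G'$ does not complete the scheme, $r$ has no neighbor in $\Gamma(r)$. Let
\[
Q=\big\{r\in R\colon\deg(r,S)<(|S|-|\Gamma(r)|+\theta n)p\big\}
\]
and
\[
F_1=\bigcup_{r\in R\setminus Q}\{r\}\times(S\setminus\Gamma(r)).
\]
The set $F_1$ is determined by the scheme, $T$, and $Q$, and
\[
e_G(F_1)\ge p|F_1|+|R\setminus Q|\,\theta np.
\]
By \eqref{eq:fingerprint}, $|R\setminus Q|\le\gamma n/\theta\le\theta n$. So $|Q|\ge\theta n$ by (S1).

\smallskip\noindent\emph{Step 5: the contradiction.}
Run the search with this $Q$. For a processed position $\sigma$ on level $j$, let $X(\sigma)=S_j\setminus Y'(\sigma)$. The children of $\sigma$ have distinct tips, so $|X(\sigma)|\le b(\sigma)+|U|+|N|$, where $U$ and $N$ are taken at the moment when $Y'(\sigma)$ is defined. We claim that
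\begin{equation}
\label{eq:surplus}
\deg(x(\sigma),S_j)\ge(|X(\sigma)|+2\theta n)p.
\end{equation}
For $j\le k-3$ this follows from (S2) and \eqref{eq:UN}. For $j=k-2$, the anchor $r$ of $\sigma$ lies in $Q$ and $N\subset\Gamma(r)$. Hence (S3) gives
\[
\deg(x(\sigma),S)\ge(b(\sigma)+|N|+4\theta n)p,
\]
and \eqref{eq:surplus} follows because $|U|\le2\theta n$.

Let $\Sigma$ be the set of positions that are stuck but not unlucky. By \eqref{eq:stuck} and the choice of $T$, we have $|\Sigma|\ge\theta n/8$. For $\sigma\in\Sigma$, the tip $x(\sigma)$ has fewer than $\theta np$ neighbors in $Y'(\sigma)$. By \eqref{eq:surplus}, it has at least $(|X(\sigma)|+\theta n)p$ neighbors in $X(\sigma)$. The set
\[
F_2=\bigcup_{\sigma\in\Sigma}\{x(\sigma)\}\times X(\sigma)
\]
is determined by the scheme, $T$, $Q$, and the set of tips of $\Sigma$. These tips are distinct, so $e_G(F_2)\ge p|F_2|+\theta^2n^2p/8$. This contradicts \eqref{eq:fingerprint}.
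\end{proof}

In all our applications, a position is a path in the complete graph that starts at its anchor and ends at its tip. (Equal paths with different histories are different positions.) We use two kinds of moves on a path $P=u_1\dots u_t$. The \emph{extension} by $y\notin P$ gives the path $u_1\dots u_ty$. The \emph{rotation} at $y=u_i$ with $i<t$, introduced by P\'osa~\cite{Posa}, gives the path
\[
u_1\dots u_i\,u_t\,u_{t-1}\dots u_{i+1},
\]
whose tip is the successor of $y$ on $P$. In both cases the only possible new edge is $u_ty$, and distinct vertices $y$ give distinct tips.

\subsection{Short and Long Cycles}
\label{sec:shortlong}

In this subsection and the next, we fix $\eps\in(0,1)$, put $\delta=\eps/10$, and take $C$ large. The cycle $Z$ has length $m$ and is $\eps$-heavy in $G'\subset G$. Here we prove Theorem~\ref{thm:heavy} for $t\le\delta n$ and for $t\ge m-\delta n$.

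A rotation at $y$ leads to $y+1$ or to $y-1$ for most $y$. We have no control over which, and either vertex may have degree two in $G'$. The next lemma, which is in the spirit of Chv\'atal's degree condition~\cite{Chvatal}, makes such control unnecessary. It finds a set $A$ whose vertices have degrees larger than the number of vertices outside $A$, after scaling by $p$.

\begin{LEMMA}
\label{lem:degrees}
Suppose that \eqref{eq:upper} holds with $\gamma=\eps/4$. Then there are $s\in[0,m]$ and $A,B\subset Z$ such that
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(i)] $\deg(v,Z)\ge(s+5\delta n)p$ for all $v\in A$,
\item[(ii)] $\deg(v,Z)\ge(m-s+5\delta n)p$ for all $v\in B$,
\item[(iii)] $|Z\setminus A|\le s$ and $|A|+|B|\ge m+5\delta n$.
\end{itemize}
\end{LEMMA}
\begin{proof}
For $v\in Z$, let $g(v)=\min\{m,\deg(v,Z)/p\}$. Apply \eqref{eq:upper} to $Z$ and the set of vertices with $\deg(v,Z)>mp$. This shows that the truncation reduces the sum over $v$ by at most $\eps n^2/4$, so $\sum_vg(v)\ge m^2/2+3\eps n^2/4$. Let $A_s=\{v\in Z\colon g(v)\ge s+\eps n/2\}$. Then
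\[
\int_0^m\big(|A_s|+|A_{m-s}|\big)\,ds\ge2\sum_{v\in Z}\Big(g(v)-\frac{\eps n}{2}\Big)\ge m^2+\frac{\eps n^2}{2}.
\]
Hence $|A_s|+|A_{m-s}|\ge m+\eps n/2$ for some $s\in[0,m]$. In particular, $|A_s|\ge m-s$ or $|A_{m-s}|\ge s$. After replacing $s$ by $m-s$ if necessary, the former holds. Take $A=A_s$ and $B=A_{m-s}$.
\end{proof}

By (iii), we have $m\ge5\delta n$, and for every integer $l$,
\begin{equation}
\label{eq:anchors}
|\{r\in B\colon r+l\in A\}|\ge5\delta n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:heavy} for $t\le\delta n$ and for $t\ge m-\delta n$]
We define one scheme for each of the two ranges, both with $S_0=\dots=S_{k-2}=Z$.

If $k\le t\le\delta n$, let $R=\{r\in B\colon r+t-k\in A\}$. The position on level $0$ with anchor $r$ is the path $r,r+1,\dots,r+t-k$, which is a single vertex if $t=k$. The moves from a path $P$ are the extensions by vertices of $A\setminus P$ on levels $j\le k-3$, and the extensions by vertices of $Z\setminus P$ on level $k-2$.

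If $m-\delta n\le t\le m$, let $R=\{r\in B\colon r+t-1\in A\}$. The position on level $0$ with anchor $r$ is the path $r,r+1,\dots,r+t-1$. The moves from a path $P$ on levels $j\le k-3$ are the rotations at those vertices whose successor on $P$ lies in $A$. On level $k-2$, all rotations are moves.

Each scheme is determined by $Z$, $t$, $A$, and $B$, so there are fewer than $8^n$ of them for each $Z$. In both schemes the anchors lie in $B$ and the tips on levels $0,\dots,k-2$ lie in $A$. Furthermore,
\[
b(\sigma)\le s+\delta n+1\ \text{ on levels }j\le k-3,\qquad b(\sigma)\le\delta n+1\ \text{ on level }k-2.
\]
Thus, with $\alpha=\delta$, condition (S1) follows from \eqref{eq:anchors}, condition (S2) from (i), and condition (S3) from (i) and (ii). By Lemma~\ref{lem:scheme}, $G'$ completes the scheme. A $G'$-reachable position on level $k-1$ is a path in $G'[Z]$ with exactly $t$ vertices and at most $k-1$ chords. The edge between its ends closes the required cycle.
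\end{proof}

\subsection{Medium Length Cycles}
\label{sec:medium}

For the remaining lengths we follow Lee and Samotij~\cite{LeSa} in looking for two crossing chords whose endpoint sums differ by $t-2$. In place of their count of crossings we use Lemma~\ref{lem:fingerprint}, which works even when $np$ is a constant.

\begin{proof}[Proof of Theorem~\ref{thm:heavy} for $\delta n\le t\le m-\delta n$]
Let $l=t-2$ and $w=\lfloor\delta n/10\rfloor$, so that $8w\le l\le m-8w$. Partition $\mathbb Z_m$ into $\lceil m/w\rceil$ intervals of at most $w$ elements. A \emph{cell} is a set of the form $\{(a,b)\in\mathbb Z_m^2\colon a\in I,\ a+b=c\}$, where $I$ is one of the intervals and $c\in\mathbb Z_m$. There are at most $12n/\delta$ cells. Let $F$ be the union of the cells that contain a pair $(a,b)$ with $ab\in E(G')$. It is determined by $Z$ and $12n/\delta$ bits. Since $e(Z,Z)\le e_G(F)$, Lemma~\ref{lem:fingerprint} with $\gamma=\eps/2$ gives
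\begin{equation}
\label{eq:cells}
2|F|\ge m^2+\eps n^2.
\end{equation}

For a pair $(a,b)$, let $h\in\{0,\dots,m-1\}$ be the residue of $b-a$. Define
\[
\phi(a,b)=
\begin{cases}
(a+2w,\ b+l-2w)&\text{if }6w\le h\le m-l-2w,\\
(a-2w,\ b+l+2w)&\text{if }m-l+2w\le h\le m-6w.
\end{cases}
\]
The corresponding residue for $\phi(a,b)$ lies in $[l+2w,m-6w]$ in the first case and in $[6w,l-2w]$ in the second. Hence $\phi$ is injective. It is defined on all but at most $16wm<\eps n^2$ pairs. By \eqref{eq:cells}, there is a pair $(a,b)\in F$ with $\phi(a,b)\in F$.

Choose edges $(a_1,b_1)$ and $(a_2,b_2)$ of $G'$ in the cells of $(a,b)$ and $\phi(a,b)$, respectively. Each is obtained from the corresponding pair by adding a vector $(i,-i)$ with $|i|<w$. So $b_1=a_1+h_1$ for an integer $h_1$ with $|h_1-h|<2w$. Also, for some integer $u$ with $0<u<4w$, we have $(a_2,b_2)=(a_1+u,\,b_1+l-u)$ in the first case and $(a_2,b_2)=(a_1-u,\,b_1+l+u)$ in the second.

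Measure positions along $Z$ starting from $a_1$. In the first case, $a_1,a_2,b_1,b_2$ are at
\[
0<u<h_1<h_1+l-u<m,
\]
and the arcs from $a_1$ to $a_2$ and from $b_1$ to $b_2$ have $l$ edges in total. In the second case, $a_1,b_2,b_1,a_2$ are at
\[
0<h_1+l+u-m<h_1<m-u<m,
\]
and the arcs from $a_1$ to $b_2$ and from $b_1$ to $a_2$ have $l$ edges in total. In either case the two arcs are disjoint. Together with the chords $a_1b_1$ and $a_2b_2$, they form a cycle of length $l+2=t$.
\end{proof}

\subsection{Longest Cycles}
\label{sec:longest}

Bondy~\cite{Bondy2} proved that if a longest cycle of an $n$-vertex graph has length $m$, then at most $m(n-m)/2$ edges have an endpoint outside it. The following weaker bound is the sparse substitute that we need.

\begin{LEMMA}
\label{lem:outside}
For every $\beta\in(0,1)$ there is a $C$ such that if $np\ge C$, then a.a.s.\ the following holds. If $G'\subset G$ and $Z$ is a longest cycle of $G'$, of length $m$, then at most $\big(\frac{n^2-m^2}{4}+8\beta n^2\big)p$ edges of $G'$ have an endpoint outside $Z$.
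\end{LEMMA}
\begin{proof}
Let $\gamma=\beta^2/2$ and $W=V\setminus Z$. We may assume that \eqref{eq:upper} holds. Starting from $G'[W]$, repeatedly delete a vertex of degree less than $\beta np$ for as long as there is one. Let $W_0$ be the set of deleted vertices and let $W_1=W\setminus W_0$. Then $G'[W_1]$ is empty or has minimum degree at least $\beta np$, and
\begin{equation}
\label{eq:W0}
e(W)-e(W_1)\le\beta n^2p.
\end{equation}
We bound the other three kinds of edges in turn.

\begin{CLAIM}
\label{claim:W1}
$e(W_1)\le\big(\frac12m|W_1|+\frac14|W_1|^2+\beta n^2\big)p$.
\end{CLAIM}
\begin{proof}
Let $H$ be a depth-first search forest of $G'[W_1]$. Every edge of $G'[W_1]$ joins a vertex to one of its ancestors in $H$. This ancestor is at distance less than $m$, since $G'$ has no cycle longer than $m$. Let $F$ be the set of all pairs $(x,y)$ such that $y$ is a proper ancestor of $x$ at distance less than $m$. Then $|F|\le m|W_1|$, and $F$ is determined by $H$, its set of roots, and $m$. By Lemma~\ref{lem:fingerprint}, $e(W_1)\le(m|W_1|+\gamma n^2)p$. By \eqref{eq:upper}, also $e(W_1)\le(\frac12|W_1|^2+\gamma n^2)p$. The claim follows by averaging the two bounds.
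\end{proof}

\begin{CLAIM}
\label{claim:W1Z}
$e(W_1,Z)\le3\beta n^2p$.
\end{CLAIM}
\begin{proof}
If a maximum matching between $W_1$ and $Z$ in $G'$ has fewer than $\beta n$ edges, then its endpoints meet all edges between these sets, and the claim follows from \eqref{eq:upper}. So suppose that it has at least $\beta n$ edges.

Let $h=\lceil20/\beta\rceil$ and $L=\lceil2h/\beta\rceil$. Split $Z$ into at most $\beta n/h$ arcs with at most $L$ vertices each. One arc contains $h$ matched vertices $z_1,\dots,z_h$; let $w_1,\dots,w_h\in W_1$ be their partners. We may assume that $\beta np\ge2h(L+1)$. Hence we can greedily find disjoint paths of length $L$ in $G'[W_1]$ that start at $w_1,\dots,w_h$. Delete from $G'[W_1]$ all vertices of these paths except their last ones. The remaining graph has minimum degree at least $\beta np/2$, so by Lemma~\ref{lem:small} it has fewer than $h$ components. Thus two of the last vertices lie in the same component. This gives a path with more than $2L$ edges from some $z_i$ to some $z_j\ne z_i$, with its interior in $W_1$. Using it in place of the short arc between $z_i$ and $z_j$ yields a cycle longer than $Z$, a contradiction.
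\end{proof}

\begin{CLAIM}
\label{claim:W0Z}
$e(W_0,Z)\le\big(\frac12m|W_0|+3\beta n^2\big)p$.
\end{CLAIM}
\begin{proof}
Let $R=\{w\in W\colon\deg(w,Z)\ge(m/2+\beta n)p\}$. If $|R|<\beta n$, then $e(R,Z)\le2\beta n^2p$ by \eqref{eq:upper}, and the claim follows. So suppose that $|R|\ge\beta n$, and let $A=\{z\in Z\colon\deg(z,R)\ge\gamma np\}$. By \eqref{eq:upper},
\[
\Big(\frac{m|R|}{2}+\beta^2n^2\Big)p\le e(R,Z)\le\big(|A||R|+2\gamma n^2\big)p,
\]
and therefore $|A|\ge m/2$.

Let $C_0\ge2$ be given by Lemma~\ref{lem:scheme} for $\alpha=\gamma/2$. Fix an even $k\ge4$ with $C_0\le n^{1/(k-1)}\le C_0^2$. If $C\ge C_0^3$, then \eqref{eq:range} holds for $k$ and $C_0$. We define a $k$-scheme with anchor set $R$, in which $S_j=Z$ for even $j$ and $S_j=R$ for odd $j$.
\begin{itemize}
\setlength{\itemsep}{1pt}
\item The position on level $0$ with anchor $r$ is the single vertex $r$. Its moves are the vertices $y\in Z$ with $y+1\in A$. The move $y$ leads to the path $r,y,y-1,\dots,y+1$, which runs around all of $Z$.
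\item On odd levels, the moves from $P$ are the extensions by vertices of $R\setminus P$.
\item On even levels $j\ge2$, the moves from $P$ are the rotations at those $y\in Z$ whose successor on $P$ lies in $A$ if $j<k-2$, and lies in $Z$ if $j=k-2$.
\end{itemize}
The scheme is determined by $Z$, $R$, and $A$. Up to level $k-2$, the tips lie in $R$ on even levels and in $A$ on odd levels. Every path beyond level $0$ consists of all vertices of $Z$ and between $1$ and $k$ vertices of $R$. Hence $b(\sigma)\le k$ on odd levels and on level $k-2$, while $b(\sigma)\le m/2+k$ on the other even levels. Since $k=O(\log n)$, the definitions of $R$ and $A$ show that $G'$ $\alpha$-supports the scheme. By Lemma~\ref{lem:scheme}, $G'$ completes it. The resulting cycle contains all of $Z$ and a vertex of $R$, a contradiction.
\end{proof}

By \eqref{eq:W0} and Claims~\ref{claim:W1}--\ref{claim:W0Z}, the number of edges with an endpoint in $W$ is at most
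\[
\Big(\frac{m(n-m)}{2}+\frac{(n-m)^2}{4}+8\beta n^2\Big)p=\Big(\frac{n^2-m^2}{4}+8\beta n^2\Big)p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:longest}]
Apply Lemma~\ref{lem:outside} with $\beta=\eps/32$. A longest cycle $Z$ of $G'$, of length $m$, then satisfies
\[
e(Z,Z)\ge\Big(\frac12+\eps\Big)n^2p-2\Big(\frac{n^2-m^2}{4}+\frac{\eps n^2}{4}\Big)p=\Big(\frac{m^2}{2}+\frac{\eps n^2}{2}\Big)p. \qedhere
\]
\end{proof}

\section{Concluding Remarks}
\label{sec:concluding}

\subsection{The error term}

Theorem~\ref{thm:Bondy} is exact, whereas Theorem~\ref{thm:main}, like Theorem~\ref{thm:LS}, has an error of $\eps n^2p$ in the number of edges. DeMarco and Kahn~\cite{DeKa} showed that for $p\ge C\sqrt{\log n/n}$, a.a.s.\ every largest triangle-free subgraph of $G(n,p)$ is bipartite. It is natural to ask whether, in that range, every subgraph with more edges than a maximum cut of $G(n,p)$ has cycles of all lengths up to its circumference. Our argument does not decide this, as Lemma~\ref{lem:degrees} needs a positive surplus of edges.

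\subsection{Pseudorandom graphs}

The results of \cite{KrLeSu} and \cite{KrKrMo} have versions for pseudorandom graphs. Our proof uses Lemma~\ref{lem:fingerprint} for sets of pairs that are far from being products, and the expander mixing lemma gives no control over such sets. We do not know whether, for $\lambda\ll d$, every Hamiltonian subgraph of an $(n,d,\lambda)$-graph that keeps a $\frac12+\eps$ fraction of the edges has a cycle of length $n-1$.

\end{document}
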